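\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[A maximum principle for ASD connections on K3]
{A maximum principle for anti-self-dual connections on collapsed K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datar, Jacob and Zhang proved that anti-self-dual $SU(n)$-connections on a
collapsing elliptic $K3$ surface subconverge away from finitely many fibers,
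provided the spectral covers have a limit whose horizontal part is reduced.
We give a short proof of this theorem. It applies the maximum principle to one
function on the base, and uses no blow-up argument and no compactness theorem
for connections. The proof also gives smooth convergence, and describes the
omitted fibers in holomorphic terms.
\end{abstract}

\maketitle

\section{Introduction}

When a four-manifold is fibered by surfaces of small area, an anti-self-dual
connection of bounded energy is almost flat on most fibers, and one expects it
to be governed by a holomorphic curve of flat connections. Dostoglou and
Salamon \cite{DS} made this precise in their work on the Atiyah-Floer
conjecture. Products of Riemann surfaces were later treated by Chen \cite{Ch}
and Nishinou \cite{Ni1}.

Fibers of genus one are of interest for mirror symmetry. In the framework of
Strominger, Yau and Zaslow \cite{SYZ}, Fukaya \cite[Conjecture 5.5]{Fuk}
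predicted that Hermitian-Yang-Mills connections on a collapsing torus fibration
degenerate to Lagrangian cycles in the mirror. For flat tori this was studied
by Nishinou \cite{Ni2} and Fu \cite{Fu}. Recently Fu and D.~Zhang \cite{FZ}
obtained an exponentially accurate approximation for a class of rank two
bundles on a product of elliptic curves. For elliptic $K3$ surfaces, Datar and
Jacob \cite{DJ} proved convergence on a generic fiber, and Datar, Jacob and
Y.~Zhang \cite{DJZ} proved convergence on the complement of finitely many
fibers.

This paper gives a new proof of the last result, \cite[Theorem 3.1]{DJZ}. Let
$f:M\to N\cong\mathbb{CP}^1$ be an elliptic $K3$ surface, let $\omega_t$ be
Ricci-flat metrics whose fibers have area proportional to $t$, and let $\Xi_t$
be anti-self-dual with respect to $\omega_t$. Under the hypotheses of
\cite{DJZ}, Theorem \ref{main} states that a subsequence of the $\Xi_t$
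converges smoothly, modulo gauge, over a Zariski open subset of $N$. On each
fiber the limit is the flat connection prescribed by the limiting spectral
cover.

The proof in \cite{DJZ} estimates the curvature. It combines a bubbling
analysis, an energy gap on $T^2\times\C$, the gauge fixing theorem of
\cite{DJ}, a Poincar\'e inequality for the fiberwise curvature, and a further
blow-up based on Anderson's estimates for collapsed spaces. We estimate the
Hermitian metric instead, and need none of these steps. Over a small disk the
holomorphic bundle is a sum of $n$ explicit line bundles, so it has a frame
$e_1,\dots,e_n$ of twisted holomorphic sections with determinant one. Put
\[
\psi(w)=\sum_{j=1}^n\log\int_{f^{-1}(w)}|e_j|^2\,d\mu ,
\]
where $\mu$ is the normalized area of the fiber. This function is nonnegative,
and it vanishes exactly when the $e_j$ are orthogonal and of constant length on
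the fiber. The Bochner formula and the Sobolev inequality on a two-torus give
\begin{equation}\label{intro}
\psi_{w\bar w}\ \geq\ \frac ct\,(1-e^{-\psi})-O(t^\infty).
\end{equation}
The point is that \eqref{intro} requires no bound on the curvature. It is
therefore enough to bound $\psi$ on one circle, and the energy bound supplies
such a circle. The maximum principle then shows that $\psi=O(t^\infty)$ inside,
and the theorem follows by standard elliptic estimates.

Several of the ideas have precedents. That eigenbundles become orthogonal is
Simpson's main estimate for harmonic bundles \cite{Si}, in the form developed
by Mochizuki \cite{Mo2}. The closest result in method is Mochizuki's estimate
for instantons at the end of $T^2\times\C$ \cite{Mo1}, where the curvature is
known to be small and the non-invariant part of the metric is shown to decay
exponentially. Comparing two metrics by the subharmonicity of a trace goes back
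to Donaldson \cite{Do}, and is also the starting point of \cite{FZ}. Fiber
integrals are differentiated as in the theory of direct images \cite{Be,Sc}.
Chen and Sun \cite{CS} likewise control holomorphic sections across a bubbling
set from curves that avoid it. From \cite{DJZ} we take the model connection,
the form of the barrier, and the periodicity argument in the Appendix, and we
prove what we use. The new ingredient is \eqref{intro}, and in particular
Proposition \ref{poincare}, which holds for an arbitrary Hermitian metric.

Section 2 collects the background, and Section 3 states the theorems. Section 4
deduces Theorem \ref{main} from a local estimate, which is proved in Sections
5--7. Section 8 identifies the limit as a Fourier-Mukai transform. The Appendix
proves the expansion of $\omega_t$ stated in Section 2.

\section{Preliminaries}

Throughout, $f:M\to N\cong\mathbb{CP}^1$ is a projective elliptic $K3$ surface
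with a section $\sigma$, whose singular fibers are of type $I_1$ or $II$. We
write $l$ for the fiber class, $N_0$ for the set of regular values,
$M_w=f^{-1}(w)$ and $M_U=f^{-1}(U)$. Fix an ample class $\alpha$ and a K\"ahler
form $\omega_M\in\alpha$. Let $\omega_t$ be the Ricci-flat K\"ahler metric in
the class $t\alpha+f^*c_1(\cO_{\mathbb{CP}^1}(1))$. Let $P$ be a principal
$SU(n)$-bundle on $M$, and $\cV$ the associated Hermitian bundle of rank $n$.

Norms are taken with respect to $\omega_M$ unless another metric is indicated.
The letters $c$ and $C$ denote positive constants independent of $t$. A
quantity is $O(t^\infty)$ if it is bounded by $C_\nu t^\nu$ for every $\nu$.

\subsection{Anti-self-dual connections}
An $SU(n)$-connection $\Xi$ is anti-self-dual with respect to $\omega_t$ if
$F_\Xi^{0,2}=0$ and $F_\Xi\wedge\omega_t=0$. It then makes $\cV$ a holomorphic
bundle. On $M$ its energy $\|F_\Xi\|^2_{L^2(\omega_t)}$ equals
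$8\pi^2c_2(\cV)$. We use the following standard estimate once.

\begin{thm}[Uhlenbeck \cite{Uh}; see also {\cite[Section 2.3]{DK}}]\label{eps}
Let $g$ be a metric on the unit ball $B\subset\mathbb R^4$. There are constants
$\epsilon_0,C>0$, depending only on bounds for $g^{-1}$ and for $g$ in
$C^\infty$, such that every anti-self-dual $SU(n)$-connection with
$\|F\|_{L^2(B)}\le\epsilon_0$ satisfies $|F|(0)\le C\|F\|_{L^2(B)}$.
\end{thm}

Recall also that a holomorphic section $e$ of a Hermitian holomorphic bundle,
with Chern connection $\nabla$ and curvature $F$, satisfies the Bochner formula
\begin{equation}\label{bochner}
i\partial\db|e|^2=i\langle\nabla e,\nabla e\rangle-\langle iFe,e\rangle .
\end{equation}
Here $\langle\nabla e,\nabla e\rangle=\sum\langle\nabla_je,\nabla_ke\rangle\,
d\zeta_j\wedge d\bar\zeta_k$ in holomorphic coordinates $\zeta$.

\subsection{Collapsing of Ricci-flat metrics}
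By a \emph{disk} we mean an open set $U\subset N_0$ with a holomorphic
coordinate $w$ onto $\{|w|<6\}$, and we put $U_r=\{|w|<r\}$. Over a disk,
\[
M_U=(U\times\C)/(\Z+\tau(w)\Z),\qquad \sigma=\{z=0\},
\]
with $\tau$ holomorphic and $\operatorname{Im}\tau>0$. Define real fiber
coordinates by $z=y_1+\tau y_2$.

\begin{thm}[Gross-Tosatti-Zhang {\cite[Lemmas 4.1, 4.2, Proposition 4.3]{GTZ}};
see also \cite{HT}]\label{gtz}
Write the lift of $\omega_t$ to $U\times\C$ as
$i\sum g_{j\bar k}\,d\zeta_j\wedge d\bar\zeta_k$, where
$(\zeta_1,\zeta_2)=(w,\sqrt t\,z)$. On each compact set in the coordinates
$\zeta$, and for small $t$, we have $C^{-1}\le(g_{j\bar k})\le C$ and
$\|g_{j\bar k}\|_{C^\ell}\le C_\ell$ for every $\ell$.
\end{thm}

In \cite{GTZ} the metric is first translated by a fixed holomorphic section
$\sigma_0$. This is the coordinate change
$\zeta_2\mapsto\zeta_2\pm\sqrt t\,\sigma_0(w)$, which does not affect the
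statement.

For $p\in M_{U_5}$, lift $p$ to a point with $y\in[0,1]^2$, and let $B_p$ be
the unit ball about this point in the coordinates
$\zeta/\sqrt t=(w/\sqrt t,z)$. We call $B_p$ a \emph{scaled ball}. It maps to
$M$ with bounded multiplicity, and lies over $\{|w-f(p)|<\sqrt t\}$. By Theorem
\ref{gtz}, the coefficients of $t^{-1}\omega_t$ on $B_p$ are uniformly positive
and bounded in $C^\infty$.

The following consequence of Theorem \ref{gtz} is proved in the Appendix.

\begin{lem}\label{average}
There are smooth real functions $s_1,s_2$ on $U$, independent of $t$, and
two-forms $\eta_t$ on $U$, such that with $\tilde y_j=y_j-s_j$,
\[
\omega_t=t(\alpha\cdot l)\,d\tilde y_1\wedge d\tilde y_2+f^*\eta_t+O(t^\infty)
\]
uniformly on compact subsets of $M_U$. If $\alpha$ lies in the span of
$[\sigma]$ and $l$, one can take $s_1=s_2=0$.
\end{lem}

\subsection{Model connections and the Fourier-Mukai transform}
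Let $q$ be a holomorphic function on $U$, and write $q=q'+\tau q''$ with
$q',q''$ real. On the trivial Hermitian line bundle over $M_U$ consider the
connection $d+A_q$, where
\begin{equation}\label{model}
A_q=2\pi i\,(q'\,d\tilde y_2-q''\,d\tilde y_1).
\end{equation}
It is additive in $q$ and flat on each fiber. Each term of $dA_q$ is the
product of a one-form on $U$ with some $d\tilde y_j$. Hence $dA_q$ has zero
wedge product with $d\tilde y_1\wedge d\tilde y_2$ and with $f^*\eta_t$, and
Lemma \ref{average} gives
\begin{equation}\label{almost}
dA_q\wedge\omega_t=O(t^\infty)
\end{equation}
over compact subsets of $U$, uniformly for bounded $q$.

The connection $A_q$ defines a holomorphic line bundle $L_q$, isomorphic to
$\cO_{M_U}(\{z=q\}-\sigma)$. Indeed,
$q'dy_2-q''dy_1=q\,dy_2-q''(dz-y_2\,d\tau)$, so
$A_q^{0,1}=\db(2\pi iqy_2+\beta)$ for some function $\beta$ on $U$. If
$\vartheta$ is the odd Jacobi theta function, then
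$e^{-2\pi iqy_2-\beta}\,\vartheta(z-q)/\vartheta(z)$ is periodic in $z$, and is
a meromorphic section with the required divisor.

Now let $D\subset M_{N^o}$ be a holomorphic curve which is an unbranched
$n$-sheeted cover of an open set $N^o\subset N_0$. Let
$\tilde M=D\times_{N^o}M_{N^o}$, with projections $\tilde f:\tilde M\to D$ and
$\pi_D:\tilde M\to M_{N^o}$. The Poincar\'e bundle $\mathcal P$ on $\tilde M$
carries a connection given over the sheet $\{z=q\}$ by
\[
A^o_q=2\pi i\,(q'\,dy_2-q''\,dy_1).
\]
This form does not depend on the oriented basis of the lattice, and the lifts
$q$ and $q+m'+\tau m''$ of one sheet are glued by the character
$e^{2\pi i(m'y_2-m''y_1)}$. The \emph{Fourier-Mukai transform} of a Hermitian
line bundle with connection $\Theta$ on $D$ is
$\mathcal{FM}(D,\Theta)=(\pi_D)_*(\mathcal P\otimes\tilde f^*\Theta)$; compare
\cite{LYZ} and \cite[Section 2.6]{DJZ}.

\subsection{Spectral covers}
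By Atiyah \cite{At}, a semi-stable bundle of degree zero and rank $n$ on $M_w$,
$w\in N_0$, has the form
$\bigoplus_j\cO(q_j-\sigma(w))\otimes\mathcal I_{r_j}$, where $\mathcal I_r$ is
the indecomposable iterated extension of $r$ copies of $\cO$. It is
\emph{regular} if the $q_j$ are distinct, and its endomorphism algebra then has
dimension $n$. Let $V$ be the holomorphic bundle of an anti-self-dual
$SU(n)$-connection on $M$, and suppose that $V$ is regular semi-stable on the
generic fiber. Its \emph{spectral cover} \cite{FMW} is a divisor
$D_V\in|n\sigma(N)+ml|$ which meets the generic fiber in $\sum r_jq_j$.

The next two facts are essentially contained in \cite{FMW}. We include direct
proofs.

\begin{lem}\label{unstable}
The bundle $V$ is semi-stable on all but at most $2nc_2(\cV)$ smooth fibers.
\end{lem}

\begin{proof}
Let $\mathcal E=\End V$. Its holomorphic sections on $M$ are parallel by
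\eqref{bochner}, so $h^2(\mathcal E)=h^0(\mathcal E)\le n^2$. Riemann-Roch
gives $\chi(\mathcal E)=2n^2-2nc_2(\cV)$. Thus
$h^1(\mathcal E)\le2nc_2(\cV)$.

On a smooth fiber $h^1(\mathcal E|_{M_w})=h^0(\mathcal E|_{M_w})$, and
generically this number is $n$. Suppose $V|_{M_w}$ has a subbundle $W$ of
positive degree. Then $\Hom(V|_{M_w}/W,W)$ has degree $n\deg W\ge n$, and so at
least $n$ independent sections. These nilpotent endomorphisms and the identity
give $h^1(\mathcal E|_{M_w})>n$. As $R^1f_*\mathcal E$ commutes with base
change, it has torsion at $w$. The number of such $w$ is therefore at most
$h^0(N,R^1f_*\mathcal E)$, which is at most $h^1(\mathcal E)$ by the Leray
spectral sequence.
\end{proof}

\begin{lem}\label{split}
Suppose that over a disk $U$ the divisor $D_V$ is the disjoint union of the
graphs of $q_1,\dots,q_n$, and that $V$ is semi-stable on every fiber over $U$.
Then $V|_{M_U}\cong\bigoplus_jL_{q_j}$.
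\end{lem}

\begin{proof}
There is a nonzero map $L_{q_j}\to V$ on the generic fiber, and by
semicontinuity on every fiber over $U$. Semi-stable bundles of degree zero on
$M_w$ form an abelian category, in which the $L_{q_j}|_{M_w}$ are simple and
pairwise non-isomorphic. So the sum of these maps is injective on $M_w$, and
hence an isomorphism. In particular $h^0(M_w,V\otimes L_{q_j}^{-1})=1$ for all
$w\in U$. By Grauert's theorem $f_*(V\otimes L_{q_j}^{-1})$ is a line bundle on
$U$ whose fibers are these spaces. Trivializing the $n$ line bundles gives the
isomorphism.
\end{proof}

\section{The main theorems}

\begin{thm}\label{main}
Let $\Xi_t$, $t\in(0,1]$, be $SU(n)$-connections on $P$, anti-self-dual with
respect to $\omega_t$, and let $V_t$ be the associated holomorphic bundles.
Assume that:
\begin{itemize}
\item[a)] each $V_t$ is regular semi-stable on the generic fiber;
\item[b)] the spectral covers $D_t$ of $V_t$ lie in one linear system
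$|n\sigma(N)+ml|$, and converge there to a divisor $D_0$ as $t\to0$;
\item[c)] $D_0=D_0^o+D_0'$, where $D_0'$ is the sum of the fibers contained in
$D_0$, with their multiplicities, and $D_0^o$ is reduced.
\end{itemize}
Then every sequence $t_k\to0$ has a subsequence for which there are a nonempty
Zariski open set $N^o\subset N_0$, smooth gauge transformations $u_k$ of
$P|_{M_{N^o}}$, and a smooth $SU(n)$-connection $\Xi_0$ on $P|_{M_{N^o}}$, with
the following properties.
\begin{itemize}
\item[i)] $u_k(\Xi_{t_k})\to\Xi_0$ in $C^\infty_{\rm loc}(M_{N^o})$, and in
particular locally in $L^p_1$ for every $p$.
\item[ii)] $\|F_{\Xi_{t_k}}\|_{C^0(M_K)}\le C_K$ for each compact
$K\subset N^o$.
\item[iii)] For each $w\in N^o$ the connection $\Xi_0|_{M_w}$ is flat, and its
holomorphic bundle is isomorphic to
$\bigoplus_{q\in D_0^o\cap M_w}\cO_{M_w}(q-\sigma(w))$.
\end{itemize}
\end{thm}

\begin{rk}
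This is \cite[Theorem 3.1]{DJZ}, with the regularity of the convergence, the
limit and the gauges improved to $C^\infty$. The proof removes only the
singular fibers, the fibers which do not meet $D_0$ in exactly $n$ points, and
at most $2nc_2(\cV)$ limits of fibers on which $V_{t_k}$ is unstable. In
particular, if the $V_t$ are all isomorphic, then $N^o$ can be chosen
independently of the sequence.
\end{rk}

\begin{thm}\label{main2}
In Theorem \ref{main}, put $D=D_0^o\cap M_{N^o}$. Then $\Xi_0$ is unitarily
equivalent to $\mathcal{FM}(D,\Theta)$ for a $U(1)$-connection $\Theta$ on $D$,
whose curvature on the sheet $\{z=q\}$ is
\[
F_\Theta=2\pi i\,(dq''\wedge ds_1-dq'\wedge ds_2).
\]
In particular $\Theta$ is flat when $s_1=s_2=0$, for instance when $\alpha$
lies in the span of $[\sigma]$ and $l$.
\end{thm}

\begin{rk}
The corresponding statement \cite[Theorem 3.2]{DJZ} has $\Theta$ flat. The
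computations there identify $\omega_t$ with a fiberwise translate that is close
to the semi-flat metric centered on $\sigma$, which amounts to taking
$s_1=s_2=0$. We keep the translation explicit because it contributes to
$F_\Theta$.
\end{rk}

\section{The proof of Theorem \ref{main}}

All of the analysis is contained in the following local estimate.

\begin{prop}\label{local}
Fix a disk $U$ and a constant $\Lambda>0$. Let $q_1,\dots,q_n$ be holomorphic
functions on $U$ with
\begin{equation}\label{sep}
\sum_jq_j=0,\qquad |q_j|\le\Lambda,\qquad
\operatorname{dist}(q_i-q_j,\Z+\tau\Z)\ge\Lambda^{-1}\quad(i\ne j),
\end{equation}
and put $A=\diag(A_{q_1},\dots,A_{q_n})$. Let $\Xi$ be an $SU(n)$-connection on
$M_U$ which is anti-self-dual with respect to $\omega_t$, has energy at most
$\Lambda$, and has holomorphic bundle isomorphic to $\bigoplus_jL_{q_j}$. If
$t\le t_0$, then there is a special unitary frame over $M_{U_1}$ in which
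\[
\|\Xi-A\|_{C^\ell(M_{U_1})}\le C_{\ell,\nu}\,t^\nu
\qquad\text{for all }\ell,\nu .
\]
The constants $t_0>0$ and $C_{\ell,\nu}$ do not depend on $t$, $\Xi$ or the
$q_j$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_k\subset N_0$ be the set of points over which $V_{t_k}$ is not
semi-stable. By Lemma \ref{unstable} we may pass to a subsequence so that the
$Z_k$ have a fixed cardinality and their points converge in $N$. Let $Z$ be the
finite set of limits, and define
\[
N^o=\{w\in N_0\setminus Z:\ D_0\cap M_w\text{ consists of exactly $n$ points}\}.
\]
By c), the complement of $N^o$ is finite. Over $N^o$ we have $D_0=D_0^o$, and
this curve is an unbranched cover because $D_0\cdot l=n$.

Let $U$ be a small disk centered at a point of $N^o$. Over a neighborhood of
$\overline U$, the curve $D_0$ consists of the disjoint graphs of holomorphic
functions $q_1,\dots,q_n$. By Abel's theorem we can choose these lifts with sum
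zero. For large $k$ we have $U\cap Z_k=\emptyset$, and by b) and Rouch\'e's
theorem $D_{t_k}\cap M_U$ consists of the graphs of functions $q_{j,k}$
converging uniformly to $q_j$. Their sum lies in the lattice and tends to zero,
so it vanishes. Thus \eqref{sep} holds with $\Lambda$ independent of $k$. By
Lemma \ref{split} and Proposition \ref{local}, there are special unitary frames
over $M_{U_1}$ in which
\begin{equation}\label{localconv}
\Xi_{t_k}\longrightarrow\diag(A_{q_1},\dots,A_{q_n})
\qquad\text{in }C^\infty(M_{U_1}).
\end{equation}
This proves ii). It also proves iii), once the frames are glued to give i).

The gluing is routine. Take a locally finite cover of $N^o$ by sets $W_a$ of
the form $U_1$, with a subordinate partition of unity $\chi_a$. Let
$\phi_{a,k}:\C^n\to\cV$ be the frames above, defined for large $k$, and let
$\Xi_{a,k}$ be the connection matrices. The $SU(n)$-valued transition functions
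$g_{ab,k}=\phi_{a,k}^{-1}\phi_{b,k}$ satisfy
$dg_{ab,k}=g_{ab,k}\Xi_{b,k}-\Xi_{a,k}g_{ab,k}$, so they are bounded in
$C^\infty$. Along a subsequence they converge to a cocycle $g_{ab}$. It defines
an $SU(n)$-bundle $\cV_0$ with frames $\phi_a$, and the limits in
\eqref{localconv} define a connection $\Xi_0$ on $\cV_0$. The maps
$\Phi_k=\sum_b\chi_b\,\phi_{b,k}\phi_b^{-1}$ from $\cV_0$ to $\cV$ satisfy
\[
\phi_{a,k}^{-1}\Phi_k\phi_a=\sum_b\chi_b\,g_{ab,k}\,g_{ba}\longrightarrow I
\qquad\text{in }C^\infty_{\rm loc}.
\]
Let $u_k$ be the unitary polar factor of $\Phi_k$, divided by the principal
$n$-th root of its determinant. It is an $SU(n)$-isomorphism near $M_{K_k}$,
for some compact sets $K_k$ exhausting $N^o$, and $u_k^*\Xi_{t_k}\to\Xi_0$
smoothly. We may take $K_k$ to be the complement of small open disks about the
points of $N\setminus N^o$. Then $M_{K_k}$ is a deformation retract of
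$M_{N^o}$, so $u_k|_{M_{K_k}}$ extends to a smooth $SU(n)$-isomorphism over
$M_{N^o}$. Identifying $\cV_0$ with $\cV|_{M_{N^o}}$ by one of these
isomorphisms gives i).
\end{proof}

\section{A Poincar\'e inequality for the Gram matrix}

In Sections 5--7 we assume the hypotheses of Proposition \ref{local}, take $t$
small, and work over $U_5$. No constant depends on $\Xi$ or the $q_j$.

An isomorphism from $\bigoplus L_{q_j}$ to $(\cV,\db_\Xi)$ is a frame
$e=(e_1,\dots,e_n)$ of $\cV$ such that each
\[
\nabla e_j:=d_\Xi e_j-A_{q_j}e_j
\]
has type $(1,0)$. Since $\tr A=0$, the function $\det e$ is holomorphic and
nowhere zero. Dividing $e_1$ by it, we arrange that $\det e=1$. Let $h=e^*e$ be
the Gram matrix, so that $h_{ij}=\langle e_j,e_i\rangle$ and $\det h=1$.

Let $\mu$ be the probability measure on $M_w$ proportional to
$\omega_t|_{M_w}$. By Theorem \ref{gtz} it is uniformly equivalent to
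$dy_1dy_2$. Define functions of $w$ by
\[
\rho_j=\int_{M_w}|e_j|^2\,d\mu,\qquad
\lambda_j=\frac1{\rho_j}\int_{M_w}|\nabla_ze_j|^2\,d\mu,
\]
and put $\psi=\sum_j\log\rho_j$ and $\lambda=\sum_j\lambda_j$. The next
inequality concerns a single fiber, and makes no use of the anti-self-dual
equation or of the energy bound.

\begin{prop}\label{poincare}
We have $0\le1-e^{-\psi}\le C\lambda$.
\end{prop}

\begin{proof}
Fix $w$. For this proof only, divide each $e_j$ by $\sqrt{\rho_j}$. This does
not change $\lambda$, and the new Gram matrix satisfies
\[
\int h_{jj}\,d\mu=1,\qquad \det h\equiv e^{-\psi}\quad\text{on }M_w .
\]
Integrating $n(\det h)^{1/n}\le\tr h$ shows that $\psi\ge0$. Along $M_w$,
\[
(d+A_{q_i-q_j})h_{ij}=\langle\nabla e_j,e_i\rangle+\langle e_j,\nabla e_i\rangle ,
\]
and by Cauchy-Schwarz the right side has $L^1$ norm at most $C\sqrt\lambda$.

We use the embedding $L^1_1\subset L^2$, which holds in real dimension two. For
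$i=j$, the Sobolev-Poincar\'e inequality gives
$\|h_{jj}-1\|_{L^2}\le C\sqrt\lambda$. For $i\ne j$, put $d'=d+A_{q_i-q_j}$. By
\eqref{sep}, the holonomy of $d'$ around either the $y_1$-circles or the
$y_2$-circles is at distance at least $c$ from $1$. Parallel transport around
these circles gives $|\xi|\le C\oint|d'\xi|$ for every function $\xi$, and so
$\|\xi\|_{L^1}\le C\|d'\xi\|_{L^1}$. Since $|d|\xi||\le|d'\xi|$, the embedding
improves this to $\|\xi\|_{L^2}\le C\|d'\xi\|_{L^1}$. Altogether,
\begin{equation}\label{L2}
\int|h-I|^2\,d\mu\le C\lambda .
\end{equation}

Finally, every positive Hermitian matrix $h$ satisfies
\[
\det h\ge1+\tr(h-I)-C_n|h-I|^2 .
\]
For $|h-I|\le1$ this follows by expanding the determinant. For $|h-I|\ge1$ the
right side is negative once $C_n$ is large. Integrate over $M_w$. The linear
term has integral zero, so \eqref{L2} gives $e^{-\psi}\ge1-C\lambda$.
\end{proof}

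\section{$C^0$ bounds on the Gram matrix}

Define an operator $\Box$ on functions by
\[
i\partial\db u\wedge\omega_t=(\Box u)\;i\,dw\wedge d\bar w\wedge\omega_t .
\]
It is a positive multiple of the Laplacian of $\omega_t$. By Theorem \ref{gtz},
the operator $t\Box$ is uniformly elliptic on scaled balls, with coefficients
bounded in $C^\infty$.

\begin{lem}\label{subharmonic}
There is a number $\varepsilon=O(t^\infty)$, $\varepsilon\ge0$, such that
\begin{equation}\label{sub}
\Box|e_j|^2\ge-\varepsilon|e_j|^2,\qquad
(\log\rho_j)_{w\bar w}\ge-\varepsilon,
\end{equation}
and, for a constant $c_0>0$,
\begin{equation}\label{key}
\psi_{w\bar w}\ge\frac{c_0}t\,(1-e^{-\psi})-\varepsilon .
\end{equation}
\end{lem}

\begin{proof}
Completing the square, write
\[
\omega_t=a\;i\,dw\wedge d\bar w+tb\;i\,\theta\wedge\bar\theta,
\qquad\theta=dz+\beta\,dw .
\]
Here $C^{-1}\le a,b\le C$ by Theorem \ref{gtz}. The frame dual to $(dw,\theta)$
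is $(X,\partial_z)$, where $X=\partial_w-\beta\partial_z$. Apply
\eqref{bochner} to $e_j$, viewed as a holomorphic section of
$\cV\otimes L_{q_j}^{-1}$, whose curvature is $F_\Xi-dA_{q_j}$. Wedge with
$\omega_t$, and use $F_\Xi\wedge\omega_t=0$ and \eqref{almost}. The result is
\begin{equation}\label{box}
\Box|e_j|^2=|\nabla_Xe_j|^2+\frac a{tb}\,|\nabla_ze_j|^2+\varepsilon_j|e_j|^2,
\qquad\varepsilon_j=O(t^\infty).
\end{equation}

The integral $\int u\,d\mu$ is a constant multiple of $f_*(u\,\omega_t)$, where
$f_*$ is integration along the fibers. Since $\omega_t$ is closed and $f_*$
commutes with $\partial$ and $\db$, we have the exact formulas
\[
\partial_w\int u\,d\mu=\int Xu\,d\mu,\qquad
\partial_w\partial_{\bar w}\int u\,d\mu=\int\Box u\,d\mu .
\]
For the first, note that $\partial u\wedge\omega_t$ differs from
$(Xu)\,dw\wedge\omega_t$ by a multiple of $\theta\wedge dw\wedge d\bar w$,
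which $f_*$ annihilates.

Take $u=|e_j|^2$, so that $Xu=\langle\nabla_Xe_j,e_j\rangle$. By
Cauchy-Schwarz, $|\partial_w\rho_j|^2\le\rho_j\int|\nabla_Xe_j|^2d\mu$.
Together with \eqref{box} this yields
\[
(\log\rho_j)_{w\bar w}
=\frac{(\rho_j)_{w\bar w}}{\rho_j}-\frac{|\partial_w\rho_j|^2}{\rho_j^2}
\ge\frac ct\,\lambda_j-\sup|\varepsilon_j| .
\]
This and \eqref{box} prove \eqref{sub}, with
$\varepsilon=\sum_j\sup|\varepsilon_j|$. Summing over $j$ and applying
Proposition \ref{poincare} proves \eqref{key}.
\end{proof}

The energy bound enters only in the next lemma.

\begin{lem}\label{circle}
There is an $r\in(4,5)$ such that $\psi\le1$ on $\partial U_r$.
\end{lem}

\begin{proof}
Restrict \eqref{bochner} for $e_j$ to $M_w$, where $dA_{q_j}$ vanishes, and
integrate. This gives
$\int_{M_w}i\langle\nabla e_j,\nabla e_j\rangle
=\int_{M_w}\langle iF_\Xi e_j,e_j\rangle$, and hence
\[
\lambda(w)\le C\sup_{M_w}|F_\Xi|_{t^{-1}\omega_t}.
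\]
The annulus $\{4<|w|<5\}$ contains at least $c/\sqrt t$ disjoint annuli
$\{r-\sqrt t<|w|<r+\sqrt t\}$. Over one of them the energy is at most
$C\sqrt t$. Energy is scale invariant, so Theorem \ref{eps} applies on every
scaled ball centered over $\partial U_r$, and gives
$|F_\Xi|_{t^{-1}\omega_t}\le Ct^{1/4}$ over this circle. Proposition
\ref{poincare} now shows that $1-e^{-\psi}\le Ct^{1/4}$ on $\partial U_r$.
\end{proof}

\begin{lem}\label{decay}
We have $\psi=O(t^\infty)$ on $\overline U_3$.
\end{lem}

\begin{proof}
Let $\phi=\exp\big(\delta(|w|^2-r^2)/\sqrt t\big)$, with
$\delta=\min(1,c_0/78)$. Then $\phi=1$ on $\partial U_r$, and on $U_r$
\[
0<\phi\le1,\qquad
\phi_{w\bar w}=\Big(\frac\delta{\sqrt t}+\frac{\delta^2|w|^2}t\Big)\phi
\le\frac{c_0}{3t}\,\phi .
\]
We may assume that $\varepsilon\le1$ and $3t\le c_0$. Suppose that
$\psi-\phi-\varepsilon$ has a positive maximum on $\overline U_r$. By Lemma
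\ref{circle} it is attained in the interior. Since $1-e^{-x}\ge x/3$ for
$0\le x\le2$, inequality \eqref{key} gives at the maximum point
\[
\phi_{w\bar w}\ge\psi_{w\bar w}>\frac{c_0}{3t}(\phi+\varepsilon)-\varepsilon
\ge\frac{c_0}{3t}\,\phi ,
\]
which is a contradiction. So on $\overline U_3$ we have
$0\le\psi\le\phi+\varepsilon\le e^{-7\delta/\sqrt t}+\varepsilon$.
\end{proof}

We are still free to multiply the $e_j$ by holomorphic functions of $w$ with
product one. We now use this freedom.

\begin{prop}\label{C0}
The frame $e$ can be chosen over $U_3$ so that $\det e=1$, and
$h-I=O(t^\infty)$ uniformly on $M_{U_2}$.
\end{prop}

\begin{proof}
Let $v_j$ be the harmonic function on $U_3$ with boundary values
$\log\rho_j-\psi/n$. Then $\sum v_j=0$. By \eqref{sub} the function
$\log\rho_j-v_j+\varepsilon|w|^2$ is subharmonic, and by Lemma \ref{decay} it
is $O(t^\infty)$ on $\partial U_3$. Hence $\log\rho_j\le v_j+O(t^\infty)$ on
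$U_3$. Choose holomorphic functions $\gamma_j$ with
$2\operatorname{Re}\gamma_j=v_j$ and $\sum\gamma_j=0$, and replace $e_j$ by
$\exp(-\gamma_j)e_j$. The equation $\det e=1$ and the inequalities \eqref{sub}
still hold, and now $\rho_j\le1+O(t^\infty)$.

Let $x_1,\dots,x_n$ be the eigenvalues of $h$. As their product is one,
\[
u:=\tr h-n=\sum_j(x_j-1-\log x_j)\ge0 .
\]
Moreover $\int_{M_w}u\,d\mu=\sum\rho_j-n=O(t^\infty)$ for $w\in U_3$, and
$\Box u\ge-\varepsilon(u+n)$ by \eqref{sub}. For $p\in M_{U_2}$, the mean value
inequality for subsolutions \cite[Theorem 9.20]{GT}, applied to
$t\Box+t\varepsilon$ on $B_p$, gives
\[
u(p)\le C\big(\|u\|_{L^1(B_p)}+t\varepsilon\big)=O(t^\infty).
\]
The function $x-1-\log x$ is convex, with a nondegenerate minimum $0$ at $x=1$.
It follows that $x_j-1=O(t^\infty)$ for each $j$.
\end{proof}

\section{Proof of Proposition \ref{local}}

It remains to pass from $C^0$ to $C^\ell$. This is standard regularity for the
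Hermitian-Yang-Mills equation (compare \cite{BS}), and is elementary here
because $h$ is close to $I$.

Let $\partial_A$ and $\db_A$ be the two parts of $d+[A,\cdot\,]$. In the frame
$e$, the connection and its curvature are
\begin{equation}\label{chern}
\Xi=A+h^{-1}\partial_Ah,\qquad F_\Xi=dA+\db_A(h^{-1}\partial_Ah).
\end{equation}
Fix $p\in M_{U_1}$. Let $x$ be the scaled coordinate on $B_p$, centered at $p$,
and let $Dh$ be the gradient of $h$ in $x$. The coefficients of $A$ on $B_p$
are bounded in $C^\infty$. So the equation $F_\Xi\wedge\omega_t=0$ takes the
form
\begin{equation}\label{system}
t\Box h=Q(x,h,h^{-1},Dh),
\end{equation}
where $Q$ is a polynomial in the last three variables, at most quadratic in
$Dh$, with coefficients bounded in $C^\infty$. In particular
$|t\Box h|\le C(1+|Dh|^2)$.

We claim that $(1-|x|)|Dh|<2$ on $B_p$ for small $t$. If not, let $x_0$
maximize this function, and put $G=|Dh(x_0)|\ge2$. Then
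$1/G\le(1-|x_0|)/2$, so $|Dh|\le2G$ on the ball of radius $1/G$ about $x_0$.
Put $\delta=\sup_{B_p}|h-I|$, which is $O(t^\infty)$ by Proposition \ref{C0}.
Apply the interior gradient estimate for $t\Box$ to $h-I$, on the ball of
radius $R=\sqrt\delta/G$ about $x_0$. It gives
\[
G\le C\big(R^{-1}\delta+R(1+G^2)\big)\le C\sqrt\delta\,G ,
\]
which is impossible for small $t$. This proves the claim.

The right side of \eqref{system} is now bounded on the ball of radius $1/2$.
The interior $L^p$ and Schauder estimates bound $h$ in every $C^\ell$ on the
ball of radius $1/4$. Interpolating between these bounds and Proposition
\ref{C0}, we find that all derivatives of $h-I$ at $p$ are $O(t^\infty)$.
Returning to the coordinates $(w,z)$ costs at most a factor $t^{-1/2}$ per
derivative, so
\[
\|h-I\|_{C^\ell(M_{U_1})}=O(t^\infty)\qquad\text{for every }\ell .
\]
The frame $eh^{-1/2}$ is special unitary. By \eqref{chern}, the matrix of $\Xi$
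in this frame is $A+O(t^\infty)$ in every $C^\ell$. This proves Proposition
\ref{local}, and completes the proof of Theorem \ref{main}.\qed

\section{The proof of Theorem \ref{main2}}

By \eqref{localconv}, locally over $N^o$ the connection $\Xi_0$ is the
orthogonal sum of the connections $A_q$, one for each sheet of $D$. On any
fiber the summands are pairwise non-isomorphic flat line bundles, so the local
splittings agree on overlaps up to order. Hence $\Xi_0=(\pi_D)_*\mathcal L$ for
a Hermitian line bundle with connection $\mathcal L$ on $\tilde M$, which is
given by $A_q$ over the sheet $\{z=q\}$. The local connection forms of
$\mathcal L\otimes\mathcal P^{-1}$ are
\[
A_q-A^o_q=2\pi i\,(q''\,ds_1-q'\,ds_2).
\]
They are pulled back from $D$, so the transition functions of
$\mathcal L\otimes\mathcal P^{-1}$ are constant on the fibers of $\tilde f$.
Thus $\mathcal L\otimes\mathcal P^{-1}=\tilde f^*\Theta$ for a connection
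$\Theta$ on $D$ with these local forms. Differentiating gives the formula for
$F_\Theta$, and the last assertion follows from Lemma \ref{average}.\qed

\appendix
\section{Collapsing rate of the Ricci-flat metrics}

\begin{proof}[Proof of Lemma \ref{average}]
The torus $\mathbb R^2/\Z^2$ acts on $M_U$ by translation in $(y_1,y_2)$, and
each translation is holomorphic. Denote the average over this action by
$\operatorname{Av}$.

By Theorem \ref{gtz}, the form $\omega_t$ is locally bounded in $C^\infty$ in
the coordinates $(w,\sqrt t\,y_1,\sqrt t\,y_2)$. So each coefficient $g$ of
$\omega_t$ in the coordinates $(w,y_1,y_2)$ satisfies
$|D_y^\nu g|\le C_\nu t^{\nu/2}$ over compact subsets of $U$. A periodic
function differs from its mean by at most $C_\nu\sup|D_y^\nu g|$, for any
$\nu\ge1$. Therefore
\[
\omega_t=\operatorname{Av}\omega_t+O(t^\infty).
\]
This use of periodicity is the idea of \cite[Appendix A]{DJZ}.

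By the $\partial\db$-lemma,
$\omega_t=t\omega_M+f^*\omega_{FS}+i\partial\db\varphi_t$, where
$\omega_{FS}\in c_1(\cO_{\mathbb{CP}^1}(1))$ is the Fubini-Study form.
Averaging commutes with $\partial\db$, and $\operatorname{Av}\varphi_t$ is a
function of $w$. So $\operatorname{Av}\omega_t-t\operatorname{Av}\omega_M$ is
pulled back from $U$. Since $\operatorname{Av}\omega_M$ is invariant,
\[
\operatorname{Av}\omega_M
=\kappa\,dy_1\wedge dy_2+\beta_1\wedge dy_1+\beta_2\wedge dy_2+\eta ,
\]
where $\kappa,\beta_1,\beta_2,\eta$ are real forms on $U$ of degrees $0,1,1,2$.
Integration over a fiber gives $\kappa=\alpha\cdot l$, and closedness gives
$d\beta_j=0$. Choose $s_1,s_2$ with $\beta_1=\kappa\,ds_2$ and
$\beta_2=-\kappa\,ds_1$. Then
$\operatorname{Av}\omega_M-\kappa\,d\tilde y_1\wedge d\tilde y_2$ is pulled
back from $U$, which proves the expansion.

Finally, suppose that $\alpha$ lies in the span of $[\sigma]$ and $l$. The
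involution $z\mapsto-z$ of $M$ then preserves $\alpha$, so we may choose
$\omega_M$ to be invariant under it. The terms $\beta_j\wedge dy_j$ are odd
under the involution, and hence vanish.
\end{proof}

\end{document}
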